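\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^{n-1}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Convergent expansion at infinity of solutions of\\ special Lagrangian and other fully nonlinear equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study exterior solutions of a real analytic elliptic equation $F(D^2u)=C_0$ whose Hessian has a limit at infinity. In dimension $n\ge5$, all of them are analytic at infinity and they are parametrized by harmonic functions. For $n=3,4$, this is true if and only if $F$ satisfies a null condition. We deduce convergent expansions, free of logarithms, for all of Warren's special Lagrangian equations with $n\ge3$. No convexity is assumed in the pseudo-Euclidean range, and in the remaining range a gap in the spectrum of the Hessian replaces semiconvexity.

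\textbf{MSC 2020:} 35J60; 35B40; 35C20
\end{abstract}

\section{Introduction}

Equip $\R^n\times\R^n$ with the metric
$$g_\tau=\sin\tau\,(|dx|^2+|dy|^2)+2\cos\tau\,dx\cdot dy,\qquad\tau\in[0,\tfrac\pi2].$$
Warren \cite{Wa} found that gradient graphs $(x,Du(x))$ of extremal volume are governed by the equation
\begin{equation}\label{Ftau}
F_\tau(D^2u):=\sum_{i=1}^nf_\tau(\lambda_i)=C_0 .
\end{equation}
Here $\lambda_i$ are the eigenvalues of $D^2u$, $a=\cot\tau$, $b=\sqrt{|a^2-1|}$ and
$$
f_\tau(\lambda)=\begin{cases}
\frac1n\ln\lambda,&\tau=0,\\[1mm]
\frac{\sqrt{a^2+1}}{2b}\ln\frac{\lambda+a-b}{\lambda+a+b},&0<\tau<\frac\pi4,\\[1mm]
-\frac{\sqrt2}{1+\lambda},&\tau=\frac\pi4,\\[1mm]
\frac{\sqrt{a^2+1}}{b}\arctan\frac{\lambda+a}{b},&\frac\pi4<\tau\le\frac\pi2.
\end{cases}
$$
The last case is often written with $\arctan\frac{\lambda+a-b}{\lambda+a+b}$. The two arctangents differ by a locally constant function, so on a connected domain each solution of that version solves \eqref{Ftau} with some constant. Throughout, $n\ge3$, and $\varphi=O_\infty(|x|^{-\sigma})$ means that $D^l\varphi=O(|x|^{-\sigma-l})$ at infinity for every $l\ge0$.

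For $\tau=0$, \eqref{Ftau} is the Monge-Amp\`ere equation. Caffarelli-Li \cite{CL} proved that each locally convex solution outside a ball satisfies
\begin{equation}\label{quad}
u=\tfrac12x^TAx+\beta\cdot x+\gamma+O_\infty(|x|^{2-n})
\end{equation}
with $A>0$. Han-Wang \cite{HW} described the remainder by its Kelvin transform. Recently Han-Hung \cite{HH} proved that its expansion converges, and parametrized the solutions near infinity by harmonic functions.

For $\tau\in(\frac\pi4,\frac\pi2]$, the function $w=(u+\frac a2|x|^2)/b$ solves the special Lagrangian equation $\sum_i\arctan\lambda_i(D^2w)=\Theta$. Li-Li-Yuan \cite[Theorems 1.1 and 1.2]{LLY} proved that an exterior solution $w$ of this equation has the form \eqref{quad} if
\begin{equation}\label{LLY}
|\Theta|>\frac{n-2}2\pi\qquad\text{or}\qquad
D^2w\ge\begin{cases}-KI,&n\le4,\\-(\frac1{\sqrt3}+\epsilon(n))I,&n\ge5,\end{cases}
\end{equation}
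where $K$ is arbitrary and $\epsilon(n)>0$ is a small dimensional constant. For decaying solutions, Imagi-Joyce-Oliveira dos Santos \cite[Theorem 3.8]{IJO} showed that the Kelvin transform is analytic.

For general $\tau$, Liu-Bao \cite{LB} expanded the remainder in \eqref{quad} up to an error $O(|x|^{2-2n}\ln|x|)$, and obtained a convergent series for radial solutions. They assumed $D^2u>(b-a)I$ for $\tau\in(0,\frac\pi4]$, condition \eqref{LLY} for $\tau>\frac\pi4$, and also $D^2u>-(a+b)I$ for $\tau\in(\frac\pi4,\frac\pi2)$. Han-Marchenko \cite{HM} then expressed the Kelvin transform through smooth functions, which gives an asymptotic expansion of every order. Han-Hung \cite{HH} expect their convergence and parametrization theorem to hold for the special Lagrangian equation too.

We confirm this expectation, and determine exactly which analytic equations
\begin{equation}\label{F}
F(D^2u)=C_0
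\end{equation}
have these properties. Let $F$ be real analytic near a symmetric matrix $A$, with $F(A)=C_0$ and $DF(A)>0$. Put
$$\rho=|DF(A)^{-1/2}x|,\qquad\theta=DF(A)^{-1/2}x/\rho,\qquad y=\theta/\rho .$$
Let $\cH_k$ be the space of spherical harmonics of degree $k$, let $\Pi_k$ be the orthogonal projection onto it, and set $\cE_d=\bigoplus_{0\le k\le d}\cH_k$ for real $d$. We call $u$ \emph{analytic at infinity} if, for large $|x|$,
\begin{equation}\label{series}
u=\tfrac12x^TAx+\beta\cdot x+\gamma+\sum_{j=0}^\infty c_j(\theta)\rho^{2-n-j},\qquad c_j\in\cE_j,\quad\sup|c_j|\le C^{j+1}.
\end{equation}
Equivalently, the Kelvin transform $V(y)=\sum_jc_j(\theta)|y|^j$ of the remainder is an analytic function of $(y,|y|)$ near $0$. The \emph{harmonic part} of $u$ is the harmonic function $H(y)=\sum_j|y|^j\Pi_jc_j(\theta)$. Functions that agree near infinity are identified, and so are harmonic parts that agree near $0$.

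Extend $F$ holomorphically. We say that $F$ satisfies the \emph{null condition} at $A$ if
\begin{equation}\label{null}
F(A+t\xi\xi^T)=C_0+O(t^{7-n})\ \text{ as }t\to0,\quad\text{for all }\xi\in\mathbb C^n\text{ with }\xi^TDF(A)\xi=0 .
\end{equation}
This holds automatically when $n\ge5$. Our first result is a dichotomy.

\begin{theorem}\label{thm1}
Let $\mathcal S$ be the set of $C^2$ solutions of \eqref{F} near infinity with $D^2u\to A$.
\begin{enumerate}[(a)]
\item If \eqref{null} holds, then every $u\in\mathcal S$ is analytic at infinity. Each triple $(\beta,\gamma,H)$, with $\beta\in\R^n$, $\gamma\in\R$ and $H$ harmonic near $0$, comes from exactly one $u\in\mathcal S$.
\item If \eqref{null} fails, then $\mathcal S$ contains non-quadratic solutions, and none of them is analytic at infinity.
\end{enumerate}
\end{theorem}

\begin{remark}
Condition \eqref{null} is the elliptic counterpart of the null conditions for quasilinear waves, due to Klainerman \cite{Kl} and Christodoulou \cite{Ch} in $3+1$ dimensions and Alinhac \cite{Al} in $2+1$ dimensions. For the special Lagrangian equation, the underlying rank one cancellation is used in \cite{HM}. When $n=4$ and \eqref{null} fails, a term $\rho^{2-2n}\ln\rho$ does occur; see Remark \ref{log}.
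\end{remark}

Our second result concerns \eqref{Ftau}, for which a limit of the Hessian is not assumed.

\begin{theorem}\label{thm2}
Let $u\in C^2(\R^n\setminus\overline{B_1})$ solve \eqref{Ftau}. Assume one of the following:
\begin{enumerate}[(i)]
\item $0\le\tau<\frac\pi4$;
\item $\tau=\frac\pi4$, and for large $|x|$ the $\lambda_i$ avoid a fixed interval $(-1-\delta,-1)$ or $(-1,-1+\delta)$ with $\delta>0$;
\item $\frac\pi4<\tau\le\frac\pi2$ and \eqref{LLY} holds;
\item $\frac\pi4<\tau\le\frac\pi2$, and for large $|x|$ the angles $\arctan\frac{\lambda_i+a}b$ avoid, modulo $\pi$, a fixed open interval of length greater than $\ell_n$. Here $\ell_3=\ell_4=0$, and $\ell_n=\operatorname{arccot}(\frac1{\sqrt3}+\epsilon(n))<\frac\pi3$ for $n\ge5$.
\end{enumerate}
Then $D^2u$ tends to a matrix $A$ in the domain of $F_\tau$, and Theorem \ref{thm1}(a) applies to $F_\tau$ at every matrix of that domain. In particular \eqref{series} holds. Moreover,
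\begin{equation}\label{V}
V(y)=V_1(y)+|y|^{n-2}V_2(y)\quad\text{with $V_1,V_2$ real analytic near }0 .
\end{equation}
The function $V$ is itself analytic if $n$ is even, if $H=0$, or if $\tau>\frac\pi4$ and $A=-aI$. In all other cases $V$ is $C^{n+2k-1,1}$ but not $C^{n+2k}$ near $0$, where $k$ is the vanishing order of $H$ at $0$.
\end{theorem}

\begin{remark}
Let $\Lambda=\sin\tau\,A+\cos\tau\,I$ for $\tau>0$ and $\Lambda=\frac n2I$ for $\tau=0$. The proof gives $c_j\in\cH_j$ for $j<n$, as in \cite{LB}, and identifies the first nonlinear term:
$$c_n-\Pi_nc_n=\tfrac12(n-2)^2c_0^2\,\theta^T\Lambda\theta .$$
For $\tau=0$, the convergence and the parametrization are those of \cite{HH}.
\end{remark}

\begin{remark}
Condition (ii), and condition (iv) when $n\le4$, follow from the conclusion. So the hypotheses are necessary and sufficient whenever $\tau\le\frac\pi4$ or $n\le4$. They cannot be omitted for $\tau\ge\frac\pi4$, as $u=|x|^{\frac{n-2}{n-1}}-\frac12|x|^2$ and $w=e^{x_1}\cos x_2$ show. The cone in \cite[Theorem 1.4]{BOS} shows that $\ell_5$ cannot be replaced by $0$. We do not determine the best $\ell_n$ for $n\ge5$. Nor do we decide whether a more general series, with logarithms, converges when \eqref{null} fails.
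\end{remark}

Section \ref{sec2} proves Theorem \ref{thm1}. The convergence comes from solving an exterior Dirichlet problem simultaneously along three rays in the complex plane of $\ln|x|$. Section \ref{sec3} proves Theorem \ref{thm2}, using a global inversion lemma in place of convexity.

\section{Convergent expansions for general analytic equations}\label{sec2}

Let $G=DF(A)^{1/2}$ and $v(x)=u(Gx)-\frac12(Gx)^TA(Gx)$. Write
$$F(A+G^{-1}MG^{-1})-C_0=\tr M-N(M),\qquad N=\sum_{p\ge2}N_p,$$
with $N_p$ homogeneous of degree $p$. Then $\rho,\theta$ become the polar coordinates $r,\theta$ of $x$, and \eqref{F} becomes
\begin{equation}\label{v}
\Delta v=N(D^2v).
\end{equation}
We also write $N_p$ for the associated symmetric $p$-linear form. By analyticity, the absolute values of its coefficients have sum at most $C^p$.

Call $N_p$ \emph{null} if $|x|^2$ divides the polynomial $N_p(xx^T)$. Since $|x|^2$ is irreducible over $\mathbb C$ for $n\ge3$, condition \eqref{null} says that $N_p$ is null for $2\le p\le6-n$.

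\subsection{Decay and homogeneous terms}

\begin{lemma}\label{decay}
If $v\in C^2$ solves \eqref{v} near infinity and $D^2v\to0$, then $v$ is an affine function plus $O_\infty(r^{2-n})$.
\end{lemma}

\begin{proof}
The function $v$ is smooth by \cite[Lemma 17.16]{GT}. We adapt the barrier argument of \cite{LLY}. The linearized operator $\mathcal L$ has coefficients tending to $\delta_{ij}$, and $\mathcal LD_kv=0$, $|\mathcal LD_{kl}v|\le C|D^3v|^2$. Hence $\mathcal L|D^2v|^2\ge|D^3v|^2$ for large $r$, and $\pm D_{kl}v+C|D^2v|^2$ are subsolutions tending to $0$. Comparison with the supersolution $r^{-1/2}$ gives $|D^2v|\le Cr^{-1/2}$. Scaled $W^{2,p}$ and Schauder estimates for $\mathcal LD_kv=0$ improve this to $D^2v=O_\infty(r^{-1/2})$.

Suppose $D^2v=O_\infty(r^{-\sigma})$, and take a non-integer $\sigma'\in(0,2\sigma)$. Then $\Delta v=O_\infty(r^{-\sigma'})$, so there is $f=O_\infty(r^{2-\sigma'})$ with $\Delta f=\Delta v$ near infinity (see \cite{Me}). The harmonic function $v-f$ has Hessian tending to $0$, so it is affine plus $O_\infty(r^{2-n})$. Thus $\sigma$ can be replaced by $\min\{\sigma',n\}$. After finitely many steps we can take $\sigma'>n$.
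\end{proof}

From now on the affine function is subtracted. We use three standard facts.
\begin{enumerate}[(P1)]
\item $\cE_d$ consists of the restrictions to $\Sp$ of polynomials of degree at most $d$. A homogeneous polynomial of degree $d$ restricts to an element of $\cE_{d-1}$ if and only if $|x|^2$ divides it.
\item For $f\in\cE_j$ we have $\|f\|_{W^{q+l,2}(\Sp)}\le C(1+j)^l\|f\|_{W^{q,2}(\Sp)}$. Hence \eqref{series} can be differentiated termwise, and the series for $H$ converges.
\item If $P_j$ are homogeneous polynomials of degree $j$ with $\sup_{\Sp}|P_j|\le C^{j+1}$, then $\sum P_j$ is analytic near $0$. Indeed, polarization gives $|P_j(\xi)|\le(2e|\xi|)^j\sup_{\Sp}|P_j|$ on $\mathbb C^n$.
\end{enumerate}
Splitting each $c_j$ into its even and odd parts and using (P3) gives the equivalence stated after \eqref{series}.

For $Y\in\cH_k$ we have
\begin{equation}\label{lap}
\Delta(r^{2-n-j}Y)=(j-k)(j+k+n-2)\,r^{-n-j}Y .
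\end{equation}
So we have to keep track of $j-k$. Define
$$g_p=\begin{cases}(p-1)(n-2)&\text{if $N_p$ is null},\\(p-1)(n-2)-2&\text{otherwise.}\end{cases}$$
Under \eqref{null}, a form $N_p$ that is not null has $(p-1)(n-2)\ge3$. Therefore
\begin{equation}\label{gain}
\text{\eqref{null} implies}\quad g_p\ge\frac{p-1}3\quad\text{for all }p\ge2 .
\end{equation}

\begin{lemma}\label{alg}
Let $v_i\in r^{2-n-j_i}\cE_{j_i-d_i}$ for $1\le i\le p$, and put $j=\sum j_i+(p-1)n$. Then
$$N_p(D^2v_1,\dots,D^2v_p)\in r^{-n-j}\cE_{j-d},\qquad d=\sum d_i+g_p .$$
\end{lemma}

\begin{proof}
By linearity, assume $v_i=r^{\alpha_i}P_i$, where $P_i$ is a homogeneous polynomial of degree $k_i\le j_i-d_i$. On the unit sphere,
$$D^2v_i=\alpha_i(\alpha_i-2)P_i\,\theta\theta^T+\big[\alpha_i(P_iI+\theta DP_i^T+DP_i\theta^T)+D^2P_i\big].$$
The entries of the bracket lie in $\cE_{k_i}$. Hence, on the unit sphere,
\begin{equation}\label{top}
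N_p(D^2v_1,\dots,D^2v_p)-N_p(\theta\theta^T)\prod_i\alpha_i(\alpha_i-2)P_i\ \in\ \cE_{\sum k_i+2p-2}.
\end{equation}
The function $N_p(\theta\theta^T)$ lies in $\cE_{2p}$, and in $\cE_{2p-2}$ if $N_p$ is null. The lemma follows by homogeneity.
\end{proof}

\subsection{Convergence of the expansion}

Put $s=\ln r$, $\omega_k=k+\frac{n-2}2$, $\kappa=\frac{n+2}2$ and $v=e^{-\omega_0s}\psi(s,\theta)$. Then $D^2v=e^{-\kappa s}\mathcal D\psi$, where $\mathcal D$ is a second order operator whose coefficients are smooth and independent of $s$. Equation \eqref{v} reads
\begin{equation}\label{cyl}
L\psi:=\psi_{ss}+\Delta_{\Sp}\psi-\omega_0^2\psi=\sum_{p\ge2}e^{-(p-1)\kappa s}N_p(\mathcal D\psi)=:\mathcal N(\psi).
\end{equation}
On $\cH_k$, the operator $L$ acts as $\partial_s^2-\omega_k^2$.

Let $\mathcal X$ be the space of finite sums $\sum_je^{-\omega_js}f_j(\theta)$ with real $f_j\in\cE_j$. Let $\mathcal Y$ be the subspace in which $f_j\in\cE_{j-1}$. These functions are entire in $s$, so we may define
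$$\|\psi\|_q=\sum_{\zeta\in\{1,\,1+i,\,1-i\}}\|\psi(\zeta t,\theta)\|_{W^{q,2}(\{t>0\}\times\Sp)}.$$
Fix an integer $q>n/2$. On the half cylinder, $W^{q,2}$ is then an algebra of bounded continuous functions. Let $\overline{\mathcal X}$ and $\overline{\mathcal Y}$ be the completions under $\|\cdot\|_{q+2}$ and $\|\cdot\|_q$ respectively.

\begin{lemma}\label{linear}
There is a bounded operator $T:\overline{\mathcal Y}\to\overline{\mathcal X}$ with $LTg=g$ and $Tg|_{s=0}=0$.
\end{lemma}

\begin{proof}
For $Y\in\cH_k$ and $k<j$, set
$$T(e^{-\omega_js}Y)=\frac{e^{-\omega_js}-e^{-\omega_ks}}{\omega_j^2-\omega_k^2}\,Y\in\mathcal X .$$
Only the bound needs proof. Fix $g\in\mathcal Y$ and $\zeta$, and expand in an orthonormal basis of spherical harmonics. Let $h(t)$ and $f(t)$ be the coefficients of $g(\zeta t,\cdot)$ and $(Tg)(\zeta t,\cdot)$ along a basis element of degree $k$. Then $\zeta^{-2}f''-\omega_k^2f=h$ and $f(0)=0$. Multiply by $-\zeta\bar f$, integrate, and take real parts. Since $\operatorname{Re}\zeta=1$ and $\operatorname{Re}\zeta^{-1}\ge\frac12$, we get
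$$\tfrac12\|f'\|^2+\omega_k^2\|f\|^2\le\sqrt2\,\|h\|\|f\|$$
in $L^2(0,\infty)$. Thus $\omega_k^2\|f\|+\omega_k\|f'\|\le C\|h\|$. The identity $f^{(l+2)}=\zeta^2(h^{(l)}+\omega_k^2f^{(l)})$ now gives
$$\sum_{l\le q+2}\omega_k^{q+2-l}\|f^{(l)}\|\le C\sum_{l\le q}\omega_k^{q-l}\|h^{(l)}\|,$$
with $C$ independent of $k$. Square and sum over the basis.
\end{proof}

\begin{proposition}\label{conv}
Assume \eqref{null}. Every solution $v=O_\infty(r^{2-n})$ of \eqref{v} is analytic at infinity.
\end{proposition}

\begin{proof}
By Lemma \ref{alg} and \eqref{gain}, the $p$-linear term in \eqref{cyl} maps $\mathcal X^p$ into $\mathcal Y$. By the algebra property, its norm is at most $C^p$. So $\mathcal N$ maps a small ball of $\overline{\mathcal X}$ into $\overline{\mathcal Y}$, with
$$\|\mathcal N(\psi)-\mathcal N(\psi')\|_q\le C(\|\psi\|_{q+2}+\|\psi'\|_{q+2})\|\psi-\psi'\|_{q+2}.$$

Replace $v$ by $R^{-2}v(Rx)$ with $R$ large. Then $D^2v$ is small on $r\ge1$, and $\varphi=v|_{r=1}$ is small in $W^{q+2,2}(\Sp)$. The series $\psi_0=\sum_ke^{-\omega_ks}\Pi_k\varphi$ converges in $\overline{\mathcal X}$, and $\|\psi_0\|_{q+2}\le C\|\varphi\|_{W^{q+2,2}}$. The contraction principle gives a small $\psi\in\overline{\mathcal X}$ with
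$$\psi=\psi_0+T\mathcal N(\psi).$$
Its restriction to the ray $\zeta=1$ defines a real $C^2$ solution $\tilde v=e^{-\omega_0s}\psi$ of \eqref{v} on $r\ge1$ with small Hessian. The difference $v-\tilde v$ solves a linear uniformly elliptic equation without lower order terms. It vanishes on $r=1$ and at infinity. Hence $v=\tilde v$.

Take $\psi_l\in\mathcal X$, $l\ge1$, converging to $\psi$. The function $\Psi_l=e^{\omega_0s}\psi_l$ is a polynomial in $z=e^{-s}$ whose $j$-th coefficient lies in $\cE_j$. The two nonreal rays show that $\Psi_l$ converges uniformly on $\Gamma\times\Sp$, where
$$\Gamma=\{e^{-(1\pm i)t}:0\le t\le\pi\}.$$
This is a Jordan curve enclosing the disc $|z|<e^{-\pi}$. By the maximum modulus principle, $\Psi_l$ converges uniformly on that disc to a bounded holomorphic function $\sum_jc_j(\theta)z^j$. Cauchy's formula gives $c_j\in\cE_j$ and $\sup|c_j|\le Ce^{\pi j}$. At $z=1/r$ the limit equals $r^{n-2}v$.
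\end{proof}

\subsection{Solutions with prescribed harmonic part}

If a solution $v=\sum_jv_j$, $v_j=r^{2-n-j}c_j$, is analytic at infinity, then comparing homogeneous terms in \eqref{v} gives
\begin{equation}\label{rec}
\Delta v_j=\sum_{p\ge2}\ \sum_{j_1+\dots+j_p=j-(p-1)n}N_p(D^2v_{j_1},\dots,D^2v_{j_p}).
\end{equation}
Inverting \eqref{lap} loses a derivative when $k$ is close to $j$. As in \cite{HH}, we use that the loss decreases as $j-k$ grows. Here this leads to a first order majorant equation.

\begin{proposition}\label{exist}
Assume \eqref{null}. For each $H$ harmonic near $0$, exactly one decaying solution of \eqref{v} is analytic at infinity and has harmonic part $H$.
\end{proposition}

\begin{proof}
By \eqref{lap} and \eqref{rec}, $c_j$ is determined by $\Pi_jc_j$ and $c_0,\dots,c_{j-1}$. This proves uniqueness.

Write $H=\sum_j|y|^jh_j(\theta)$ with $h_j\in\cH_j$, and put $v_{1,j}=r^{2-n-j}h_j$. For $m\ge2$, define
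$v_{m,j}\in r^{2-n-j}\cE_{j-(m-1)/3}$ by
\begin{equation}\label{rec2}
\Delta v_{m,j}=\sum_{p\ge2}{\sum}'N_p(D^2v_{m_1,j_1},\dots,D^2v_{m_p,j_p}),
\end{equation}
where $\sum'$ runs over $\sum m_i=m$ and $\sum(j_i+n)=j+n$. By induction, Lemma \ref{alg} and \eqref{gain}, the right side lies in $r^{-n-j}\cE_{j-(m-1)/3}$. So \eqref{lap} determines $v_{m,j}$ uniquely. Also $v_{m,j}=0$ unless $j\ge(m-1)n$.

Let $e_{m,j}=\|D^2v_{m,j}\|_{W^{q,2}(\Sp)}$. The factors in \eqref{lap} by which we divide are at least $(m-1)(j+n)/9$. By (P2), taking the Hessian costs at most $C(j+n)^2$. Hence
\begin{equation}\label{maj}
(m-1)e_{m,j}\le C_2(j+n)\sum_{p\ge2}C_1^p{\sum}'e_{m_1,j_1}\cdots e_{m_p,j_p}.
\end{equation}
By the Cauchy-Kovalevskaya theorem, the problem
$$\partial_tE=C_2\,z\,\partial_z\Big(\frac{C_1^2E^2}{1-C_1tE}\Big),\qquad E(0,z)=\sum_je_{1,j}z^{j+n},$$
has an analytic solution near $(0,0)$. The coefficients of $t^{m-1}z^{j+n}$ in $E$ satisfy \eqref{maj} with equality. By induction on $m$ they dominate $e_{m,j}$, so $e_{m,j}\le C^{m+j}$. Since $m\le1+j/n$, it follows that
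\begin{equation}\label{bound}
\sum_me_{m,j}\le C^{j+1}.
\end{equation}
The Hessian controls the function, because $x^TD^2v_{m,j}\,x=(n+j-2)(n+j-1)v_{m,j}$. Thus $v=\sum_{m,j}v_{m,j}$ is analytic at infinity and has harmonic part $H$. For large $r$ all the series converge absolutely, and summing \eqref{rec2} gives \eqref{v}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Part (a) follows from Lemma \ref{decay} and Propositions \ref{conv} and \ref{exist}.

For (b), run the contraction of Proposition \ref{conv} on the real ray only, in the full spaces $W^{q+2,2}$ and $W^{q,2}$. The estimate of Lemma \ref{linear} with $\zeta=1$ solves the linear Dirichlet problem in these spaces, and no null condition is needed. Taking for $\varphi$ a small positive constant, we obtain a solution with $v\to0$ and $D^2v\to0$. It is positive by the maximum principle, so it is not quadratic.

Now let $p$ be the least index for which $N_p$ is not null. Then $p\le6-n$, so $g_p\le0$. Suppose that a nonzero decaying solution $v=\sum v_j$ is analytic at infinity, and let $v_k$ be its first nonzero term. By \eqref{rec}, $v_k=r^\alpha P$, where $\alpha=2-n-2k<0$ and $P$ is a harmonic homogeneous polynomial of degree $k$.

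Consider \eqref{rec} on the unit sphere for $j=pk+(p-1)n$. The terms with more than $p$ factors vanish. Those with fewer factors lie in $\cE_{j-1}$ by Lemma \ref{alg}, and so does the left side by \eqref{lap}. The only remaining term is $N_p(D^2v_k)$, which therefore lies in $\cE_{j-1}$. Since $pk+2p=j-g_p\ge j$, formula \eqref{top} gives
$$P^pN_p(\theta\theta^T)\in\cE_{pk+2p-1}.$$
By (P1), the irreducible polynomial $|x|^2$ divides $P^pN_p(xx^T)$. But it divides neither $P$ nor $N_p(xx^T)$, a contradiction.
\end{proof}

\begin{remark}\label{log}
Let $n=4$ and let \eqref{null} fail, as it does for $\Delta v=(D_{11}v)^2$. By the proof of Lemma \ref{decay}, the positive solution above satisfies $v=c_0r^{-2}+O_\infty(r^{-3})$. Comparison with the subsolution $r^{-2}+r^{-3}$ gives $c_0>0$. By (P1), $Y=\Pi_4N_2(\theta\theta^T)\ne0$. The function $f(r)=\Pi_4v(r\,\cdot)$ satisfies
$$f''+3r^{-1}f'-24r^{-2}f=64c_0^2Yr^{-8}+O(r^{-9}).$$
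Hence $f=-\frac{32}5c_0^2Yr^{-6}\ln r+O(r^{-6})$.
\end{remark}

\section{Convergent expansions for special Lagrangian equations}\label{sec3}

We first prove the assertions of Theorem \ref{thm2} when the limit $A$ is known. We then establish this limit in each range of $\tau$.

\subsection{Structure of the expansion}

We have $f_\tau'=1/\chi$, where $\chi(\lambda)=(1+\lambda^2)\sin\tau+2\lambda\cos\tau$ for $\tau>0$ and $\chi(\lambda)=n\lambda$ for $\tau=0$. This is positive on the domain of $f_\tau$. So $F_\tau$ is analytic on its domain, $DF_\tau(M)=\chi(M)^{-1}>0$, and $C^2$ solutions are smooth.

\begin{lemma}\label{structure}
Let $A$ lie in the domain of $F_\tau$. Then every $N_p$ is null, and each solution with $D^2u\to A$ satisfies all the conclusions of Theorem \ref{thm2}.
\end{lemma}

\begin{proof}
Near $A$, we can write $F_\tau=\Phi(\mathcal R(M))$ with $\Phi$ holomorphic and $\Phi'\ne0$. In the four ranges of $\tau$, $\mathcal R(M)$ is respectively
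$$\det M,\quad\frac{\det(M+(a-b)I)}{\det(M+(a+b)I)},\quad\frac{\tr\operatorname{adj}(M+I)}{\det(M+I)},\quad\frac{\det(bI+i(M+aI))}{\det(bI-i(M+aI))}.$$
Minors are affine along rank one lines, so $\mathcal R(A+t\xi\xi^T)$ is a quotient of affine functions of $t$. If $\xi^TDF_\tau(A)\xi=0$, its derivative at $t=0$ vanishes, and so it is constant. Hence every $N_p$ is null and Theorem \ref{thm1}(a) applies.

Thus $v=\sum v_{m,j}$ as in Proposition \ref{exist}. Now $g_p=(p-1)(n-2)$, and induction in \eqref{rec2} gives
$$v_{m,j}\in r^{2-n-j}\cE_d,\qquad v_{m,j}(-x)=(-1)^dv_{m,j}(x),\qquad d=j-(m-1)(n-2).$$
So the Kelvin transform of $v_{m,j}$ is $|y|^{(m-1)(n-2)}$ times a homogeneous polynomial. Let $V_1$ be the sum over odd $m$, and $|y|^{n-2}V_2$ the sum over even $m$. Then \eqref{V} follows from \eqref{bound} and (P3).

Clearly $V$ is analytic if $n$ is even or $H=0$. Next, $\Lambda=\frac12\chi'(A)$ vanishes exactly when $\tau>\frac\pi4$ and $A=-aI$. In that case $N$ is odd, so $v_{m,j}=0$ for even $m$, and $V_2=0$.

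Finally let $n$ be odd, $\Lambda\ne0$, and let $H$ vanish to order $k$. From $\chi(A+M)=\chi(A)+\Lambda M+M\Lambda+O(|M|^2)$ and $DF_\tau=\chi^{-1}$ we get $N_2(M)=\tr(\Lambda M^2)$. Let $h=v_{1,k}=r^\alpha P$, with $P$ harmonic of degree $k$. Since $h$ is harmonic,
$$\Delta\big(\tfrac12Dh^T\Lambda Dh\big)=N_2(D^2h).$$
On the unit sphere $Dh=\alpha P\theta+DP$, so $Dh^T\Lambda Dh\in\cE_{2k+2}$ there. As $2k+2<n+2k$, we conclude that
$$v_{2,n+2k}=\tfrac12Dh^T\Lambda Dh .$$
This function is not zero. Otherwise $P^2\theta^T\Lambda\theta\in\cE_{2k}$, so $|x|^2$ divides $x^T\Lambda x$ by (P1). Then $\Lambda$ is a nonzero multiple of $I$, which forces $Dh=0$.

Every other nonzero $v_{m,j}$ with $m\ge2$ has $j>n+2k$. Hence $V_2$ vanishes to order exactly $2k+2$, and $|y|^{n-2}V_2\in C^{n+2k-1,1}$. Its leading homogeneous term has degree $n+2k$ and is not a polynomial. So it is not $C^{n+2k}$.
\end{proof}

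It remains to show, in cases (i)--(iv), that $D^2u$ converges to a matrix in the domain of $F_\tau$.

\subsection{Changes of variables near infinity}

The next lemma is an exterior form of Hadamard's global inversion theorem.

\begin{lemma}\label{had}
Let $\mathcal G$ be a smooth map from $E=\{|x|\ge R_0\}$ to $\R^n$ with $|D\mathcal G(x)e|\ge\delta|e|$ for all $x,e$ and some $\delta>0$. Then $|\mathcal G(x)|\to\infty$ as $|x|\to\infty$. For large $R$, it maps a neighbourhood of infinity diffeomorphically onto $O=\{|z|>R\}$.
\end{lemma}

\begin{proof}
Choose $R$ with $\mathcal G(\partial E)\subset B_R$. A lift of a path of length $l$ has length at most $l/\delta$, so it can be continued until it meets $\partial E$. Hence paths in $O$ always lift, and each component of $\mathcal G^{-1}(O)$ covers $O$. Since $O$ is simply connected, each component is mapped diffeomorphically onto $O$.

Suppose $|x_l|\to\infty$ while $\mathcal G(x_l)$ stays bounded. Lifting the segments from $\mathcal G(x_l)$ gives a continuous right inverse $\phi$ of $\mathcal G$ on the ball of radius $\delta(|x_l|-R_0)$ about $\mathcal G(x_l)$. For large $l$ this ball contains $B_{R+1}$. The connected set $B_{R+1}\cap O$ is sent into one component of $\mathcal G^{-1}(O)$. So $\phi|_{B_{R+1}}$ extends to a continuous right inverse $\phi:\R^n\to E\setminus\partial E$. Its image $\{x\in E:\phi(\mathcal G(x))=x\}$ is open and closed in $E$, and misses $\partial E$. This is impossible, as $E$ is connected.

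Thus $|\mathcal G|\to\infty$, and $\mathcal G^{-1}(O)$ contains the exterior of a ball. Every component is unbounded and hence meets this connected set. So there is only one component.
\end{proof}

To return to the original variables we use the strip argument of \cite{LLY}.

\begin{lemma}\label{strip}
Let $\tilde u$ have the form \eqref{quad} with matrix $\tilde A$. Let $x\mapsto\tilde x$ be smooth, with $|\tilde x|\to\infty$ as $|x|\to\infty$. Suppose that for large $|x|$ and some constants $\alpha_i$,
$$x=\alpha_1\tilde x+\alpha_2D\tilde u(\tilde x),\qquad Dw(x)=\alpha_3\tilde x+\alpha_4D\tilde u(\tilde x).$$
Then $\alpha_1I+\alpha_2\tilde A$ is invertible, and $D^2w\to(\alpha_3I+\alpha_4\tilde A)(\alpha_1I+\alpha_2\tilde A)^{-1}$.
\end{lemma}

\begin{proof}
We have $x=(\alpha_1I+\alpha_2\tilde A)\tilde x+O(1)$. If $e\ne0$ were in the kernel, then $e\cdot x$ would be bounded near infinity, which is absurd. The limit follows from the chain rule.
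\end{proof}

We also need to extend locally convex functions; see \cite{Ya} for related statements.

\begin{lemma}\label{ext}
If $\phi\in C^2(\{|z|>R\})$ and $D^2\phi>0$, then $\phi$ agrees outside some ball with a convex function on $\R^n$.
\end{lemma}

\begin{proof}
For a unit vector $\nu$, $\phi$ is convex on the half-space $\{z\cdot\nu\ge R+1\}$. Its recession function $\phi_\infty(e)=\lim_{t\to\infty}\phi(z+te)/t$ is independent of $z$ in that half-space, and is sublinear and lower semicontinuous on $\{e\cdot\nu\ge0\}$ \cite[Theorem 8.5]{Ro}. The choice $\nu=e/|e|$ shows that the limit is the same for all $z\in\R^n$, so it is independent of $\nu$.

Any two vectors lie in some $\{e\cdot\nu\ge0\}$. Hence $\phi_\infty$ is sublinear and lower semicontinuous on $\R^n$, and is the support function of a closed convex set. Strict convexity along lines that miss $\overline{B_R}$ gives $\phi_\infty(e)+\phi_\infty(-e)>0$ for $e\ne0$. So this set has an interior point $X_0$, and $\phi_\infty(e)>X_0\cdot e$ for $e\ne0$.

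It follows that $\phi-X_0\cdot z\to+\infty$ at infinity in each of the half-spaces. Finitely many of them cover a neighbourhood of infinity. Take $h>\max_{|z|=R+1}(\phi-X_0\cdot z)$. The function $\max\{\phi,X_0\cdot z+h\}$, continued by $X_0\cdot z+h$ in $B_{R+1}$, is the required extension.
\end{proof}

\subsection{$\tau\in[0,\frac\pi4)$ Case}

The entire counterpart of this case is the theorem of Jost-Xin \cite{JX} on closed space-like submanifolds. We rewrite the graph as the gradient graph of a solution of the Monge-Amp\`ere equation. The main point is that this solution is defined on a whole neighbourhood of infinity.

\begin{proof}[Proof of Theorem \ref{thm2}(i)]
For $\tau=0$ the limit exists by \cite{CL}. Let $\tau>0$ and $w=(u+\frac a2|x|^2)/b$. The equation says that the eigenvalues $\mu_i$ of $D^2w$ satisfy
$$|\mu_i|>1,\qquad\prod_i\frac{\mu_i-1}{\mu_i+1}=c$$
for a constant $c>0$.

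\emph{Step 1: two Monge-Amp\`ere potentials.} By Lemma \ref{had}, $z=Dw(x)$ is a coordinate near infinity. The function $w^*(z)=x\cdot z-w(x)$ has $Dw^*=x$ and $-I<D^2w^*<I$. By Lemma \ref{ext}, there are convex functions $\phi_\pm$ on $\R^n$ that equal $\frac12|z|^2\pm w^*$ outside a closed ball $K$.

Let $\phi_\pm^*$ be their convex conjugates, and let $\Omega_\pm$ be the interior of $\{\phi_\pm^*<\infty\}$. Thus $X\in\Omega_\pm$ exactly when $\phi_\pm-X\cdot z$ has a nonempty bounded set of minimizers. Since $D^2\phi_\pm>0$ outside $K$, a set of minimizers is either a single point or a subset of $K$. Hence the compact set $K_\pm=\partial\phi_\pm(K)$ lies in $\Omega_\pm$, and $D\phi_\pm:\R^n\setminus K\to\Omega_\pm\setminus K_\pm$ is a diffeomorphism.

Put $U_\pm=2\phi_\pm^*-\frac12|\cdot|^2$. For $z\notin K$, let $X=D\phi_+(z)=z+x$ and $Y=D\phi_-(z)=z-x$. Then $DU_+(X)=Y$ and $DU_-(Y)=X$. The eigenvalues of $D^2U_+$ are $\frac{\mu_i-1}{\mu_i+1}$, so
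\begin{equation}\label{MA}
D^2U_\pm>0,\qquad\det D^2U_\pm=c^{\pm1}\qquad\text{in }\Omega_\pm\setminus K_\pm .
\end{equation}
We have $\phi_++\phi_-\le|z|^2+C$ on $\R^n$. Testing both conjugates at $z=\frac12(X+Y)$ gives
\begin{equation}\label{young}
U_+(X)+U_-(Y)\ge X\cdot Y-2C\qquad\text{for all }X,Y\in\R^n .
\end{equation}

\emph{Step 2: $U_+=+\infty$ on $\partial\Omega_+$.} Suppose $U_+(X_0)<\infty$ at some $X_0\in\partial\Omega_+$, and let $e$ be an outer unit normal there. The convex function $\phi_+-X_0\cdot z$ is bounded below. It is nonincreasing in the direction $e$, because the subgradients of $\phi_+$ lie in $\Omega_+$. So it is bounded on $B_1+\R_+e$, and $D\phi_+(te)$ is bounded as $t\to\infty$. The points $D\phi_-(te)=2te+O(1)$ lie in the open convex set $\Omega_-$. Hence $\Omega_-+\R_+e\subset\Omega_-$.

Therefore $\Omega_-\setminus K_-$ contains a closed half-tube $\overline{B_{2\varepsilon}(Y_0)}+[0,\infty)e$. On it, $U_--X_0\cdot Y$ is convex, and is bounded below by \eqref{young}. It is nonincreasing in the direction $e$, because $DU_-\in\Omega_+$. So it is bounded, and $DU_-$ is bounded on $B_\varepsilon(Y_0)+\R_+e$. But this set has infinite volume, and $DU_-$ is injective on it with constant Jacobian. This is a contradiction.

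\emph{Step 3: $\Omega_+=\R^n$.} Fix $Y_1\in\Omega_-$, and let $U=U_+-Y_1\cdot X-C'$, with $C'$ so large that $U<0$ on $K_+$. Applying \eqref{young} with $Y$ near $Y_1$ shows that $U\to+\infty$ as $|X|\to\infty$. By Step 2 and lower semicontinuity, the sets $S_h=\{U\le h\}$ are compact subsets of $\Omega_+$. By \eqref{MA}, $\overline U=\max\{U,0\}$ is locally convex, hence convex, in $\Omega_+$. Its Monge-Amp\`ere measure is finite on $S_0$ and equals $c\,dX$ elsewhere.

We now use John's lemma and Aleksandrov's estimate; see \cite{Gu}. Constants below are independent of $h\ge1$. Choose an affine map $\mathcal T$ with $B_1\subset\mathcal TS_{2h}\subset\overline{B_n}$, and put $g=h^{-1}(\overline U-2h)\circ\mathcal T^{-1}$. Then $-2\le g\le0$ on $\mathcal TS_{2h}$, with $g=0$ on the boundary. The Monge-Amp\`ere measure of $g$ is that of $\overline U$, transported by $\mathcal T$, times a factor comparable to $h^{-n}|S_{2h}|$. The subgradients of $g$ on $B_{1/2}$ are bounded by $4$, so
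$$h^{-n}|S_{2h}|\big((2n)^{-n}|S_{2h}|-|S_0|\big)\le C .$$
Hence $|S_{2h}|^2\le Ch^n$, and the total Monge-Amp\`ere mass of $g$ is at most $C$. Aleksandrov's estimate gives
$$|g|^n\le C\operatorname{dist}(\cdot,\partial\mathcal TS_{2h}).$$
On $\mathcal TS_h$ we have $|g|\ge1$. The linear part of $\mathcal T$ is bounded, because $S_{2h}$ contains a fixed ball. So $S_h+B_\eta\subset S_{2h}$ for some $\eta>0$ independent of $h$. Letting $h\to\infty$ gives $\Omega_++B_\eta\subset\Omega_+$, that is, $\Omega_+=\R^n$.

\emph{Step 4: the limit.} By \eqref{MA} and \cite{CL}, $U_+$ has the form \eqref{quad} with a matrix $\tilde A>0$. Since $\phi_+^*$ is finite everywhere, its subgradients are locally bounded. So $|X|\to\infty$ as $|z|\to\infty$. Apply Lemma \ref{strip} to
$$x=\tfrac12(X-DU_+),\qquad Dw=\tfrac12(X+DU_+).$$
It gives $D^2w\to(I+\tilde A)(I-\tilde A)^{-1}$. The eigenvalues of this matrix have modulus greater than $1$, so the limit of $D^2u$ lies in the domain of $F_\tau$.
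\end{proof}

\subsection{$\tau=\frac\pi4$ Case}

\begin{proof}[Proof of Theorem \ref{thm2}(ii)]
Let $w=u+\frac12|x|^2$. The numbers $1/(1+\lambda_i)$ have constant sum, and by (ii) they are bounded on one side. So $(D^2w)^{-1}$ is bounded near infinity. By Lemma \ref{had}, $z=Dw(x)$ is a coordinate there, and $w^*(z)=x\cdot z-w(x)$ is defined outside a ball. It has bounded Hessian and constant Laplacian. Expansion in spherical harmonics shows that $w^*$ has the form \eqref{quad} with some matrix $\tilde A$. By Lemma \ref{strip}, $\tilde A$ is invertible and $D^2u\to\tilde A^{-1}-I$. This matrix lies in the domain of $F_\tau$.
\end{proof}

\subsection{$\tau\in(\frac\pi4,\frac\pi2]$ Case}

\begin{proof}[Proof of Theorem \ref{thm2}(iii), (iv)]
Here $F_\tau$ is defined on all symmetric matrices. In case (iii) the limit exists by \cite{LLY}.

In case (iv) we use the rotation of Yuan \cite{Yu}. Suppose the angles $\vartheta_i=\arctan\lambda_i(D^2w)$ avoid $(\sigma,\sigma+\ell)$ modulo $\pi$. Shrinking this interval, we may assume $\ell_n<\ell<\pi$. Choose $0<\varepsilon<\ell-\ell_n$, put $\omega=\sigma+\varepsilon+\frac\pi2$, and define
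$$\tilde x=\cos\omega\,x+\sin\omega\,Dw,\qquad\tilde y=-\sin\omega\,x+\cos\omega\,Dw .$$
Modulo $\pi$, each $\vartheta_i-\omega$ lies in $[-\frac\pi2+\ell-\varepsilon,\frac\pi2-\varepsilon]$. So the eigenvalues $\cos(\vartheta_i-\omega)/\cos\vartheta_i$ of the symmetric matrix $\partial\tilde x/\partial x$ are bounded away from $0$. By Lemma \ref{had}, $\tilde x$ is a coordinate near infinity.

The matrix $\partial\tilde y/\partial\tilde x$ is symmetric, with eigenvalues $\tan(\vartheta_i-\omega)\ge-\cot(\ell-\varepsilon)$. The exterior of a ball is simply connected, so $\tilde y=D\tilde u(\tilde x)$ for some function $\tilde u$. The phase $\sum_i\arctan\lambda_i(D^2\tilde u)$ is continuous and congruent to $\Theta-n\omega$ modulo $\pi$, hence constant. Thus $\tilde u$ is an exterior special Lagrangian solution satisfying the second condition in \eqref{LLY}. By \cite{LLY} it has the form \eqref{quad}, and Lemma \ref{strip} shows that $D^2w$ converges.
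\end{proof}

\small
\begin{thebibliography}{99}
\bibitem{Al} S. Alinhac, The null condition for quasilinear wave equations in two space dimensions I, Invent. Math. 145 (2001).
\bibitem{BOS} A. Bhattacharya, G. Orriols and A. Skorobogatova, Sharp partial regularity of Hamiltonian stationary and special Lagrangian graphs, arXiv:2608.27324.
\bibitem{CL} L. Caffarelli and Y. Y. Li, An extension to a theorem of J\"orgens, Calabi, and Pogorelov, Comm. Pure Appl. Math. 56 (2003).
\bibitem{Ch} D. Christodoulou, Global solutions of nonlinear hyperbolic equations for small initial data, Comm. Pure Appl. Math. 39 (1986).
\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, Springer, 2001.
\bibitem{Gu} C. E. Guti\'errez, \emph{The Monge-Amp\`ere Equation}, Birkh\"auser, 2001.
\bibitem{HH} Q. Han and J.-Y. Hung, Solution spaces of the minimal surface and Monge-Amp\`ere equations near infinity, arXiv:2611.21693.
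\bibitem{HM} Q. Han and I. Marchenko, Solutions of the special Lagrangian equation near infinity, arXiv:2501.04254.
\bibitem{HW} Q. Han and Z. Wang, Solutions of the minimal surface equation and of the Monge-Amp\`ere equation near infinity, 2024.
\bibitem{IJO} Y. Imagi, D. Joyce and J. Oliveira dos Santos, Uniqueness results for special Lagrangians and Lagrangian mean curvature flow expanders in $\mathbb C^m$, Duke Math. J. 165 (2016).
\bibitem{JX} J. Jost and Y. L. Xin, Some aspects of the global geometry of entire space-like submanifolds, Results Math. 40 (2001).
\bibitem{Kl} S. Klainerman, The null condition and global existence to nonlinear wave equations, Lectures in Appl. Math. 23, AMS, 1986.
\bibitem{LLY} D. Li, Z. Li and Y. Yuan, A Bernstein problem for special Lagrangian equations in exterior domains, Adv. Math. 361 (2020).
\bibitem{LB} Z. Liu and J. Bao, Asymptotic expansion at infinity of solutions of special Lagrangian equations, arXiv:2012.13509.
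\bibitem{Me} N. Meyers, An expansion about infinity for solutions of linear elliptic equations, J. Math. Mech. 12 (1963).
\bibitem{Ro} R. T. Rockafellar, \emph{Convex Analysis}, Princeton University Press, 1970.
\bibitem{Wa} M. Warren, Calibrations associated to Monge-Amp\`ere equations, Trans. Amer. Math. Soc. 362 (2010).
\bibitem{Ya} M. Yan, Extension of convex function, J. Convex Anal. 21 (2014).
\bibitem{Yu} Y. Yuan, A Bernstein problem for special Lagrangian equations, Invent. Math. 150 (2002).
\end{thebibliography}

\end{document}
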